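\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{claim}{}[section]
\newtheorem{theorem}[claim]{Theorem}
\newtheorem{lemma}[claim]{Lemma}
\newtheorem{proposition}[claim]{Proposition}
\newtheorem{corollary}[claim]{Corollary}
\newtheorem{definition}[claim]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Titchmarsh's theorem and zero divisors]
{Titchmarsh's theorem and zero divisors in operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the parabolic algebra of Katavolos and Power has no
zero divisors, which answers a question of Power. In the first part
we extend Titchmarsh's convolution theorem to Volterra kernels which
vary analytically along the diagonal. In the second part we apply
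this to algebras of operators on $L^2(\mathbb{R})$. The hyperbolic
algebra and twisted convolution in the plane are also treated.
\end{abstract}

\maketitle

\section{Introduction.}

This paper is about products of Volterra operators, and the
circumstances in which such a product can vanish. For real
$\lambda$ and $\mu$ consider the unitaries on $L^2 = L^2(\mathbb{R})$
given by
$$(M_\lambda u)(x) = e^{i \lambda x} u(x), \qquad
(D_\mu u)(x) = u(x - \mu).$$
The {\em parabolic algebra} $\mathcal{A}_p$ is the weak* closed
algebra generated by the $M_\lambda$ and $D_\mu$ with
$\lambda, \mu \geq 0$. Katavolos and Power \cite{KP1} showed that it
consists of the operators which leave invariant all of the spaces
$L^2(b,\infty)$ and $e^{ibx} H^2(\mathbb{R})$, so that it is also
called the Fourier binest algebra.

Each of the two semigroups alone generates a copy of $H^\infty$,
which is an integral domain. On the other hand $\mathcal{A}_p$ is an
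intersection of two nest algebras, each of which is full of
nilpotents, and the Hilbert-Schmidt operators in $\mathcal{A}_p$ are
weak* dense in it. Power asked whether $\mathcal{A}_p$ has zero
divisors (see \cite{Pow,KaP2}), and to our knowledge this has
remained open. We prove that it has none.

The model for our result is classical. For a function or measure $k$
on $[0,\infty)$, write $d(k)$ for the least point of its support.

\begin{theorem} \label{tit} \cite{Tit}
If $k$ and $l$ are nonzero functions in $L^1(0,\infty)$, then
$$d(k * l) \; = \; d(k) + d(l).$$
\end{theorem}

Informally, $d(k)$ is the time that the operator $u \mapsto k * u$
takes to respond to its input, and the theorem says that these delays
add. Lions \cite{Lio} found the version in several variables, and
the absence of zero divisors in convolution algebras of groups was
studied by Weiss \cite{Wei}, and by Garncarek for supersolvable Lie
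groups. Results about the convolution algebra of the Heisenberg group
do not decide Power's question, since $\mathcal{A}_p$ arises from a
single representation of that group, followed by a weak* closure.

In Part I we let the kernel vary with time, that is we compose
operators of the form
$$u \; \mapsto \; \int_0^\infty k(x,y) \, u(x-y) \, dy .$$
If $k$ is only smooth in $x$ then \ref{tit} fails for trivial
reasons. We show that it remains true if $k$ is analytic in $x$. No
regularity in $y$ is needed, and nothing is assumed about $k$ near
$y = 0$. In Part II we deduce that delays add for all bounded Volterra
operators which are analytic for the action of the translations.
The algebra $\mathcal{A}_p$ embeds in the algebra of such operators.
So does the {\em hyperbolic algebra} of \cite{KP2}, which is
therefore an integral domain too.

There are two obstacles. The first is that the Laplace transform, on
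which the function theoretic proofs of \ref{tit} are based (see e.g.
\cite{Cru}), is no longer multiplicative. It becomes a {\em symbol}
$f(x,\xi)$, and the symbol of a product is formally
$\sum_j \partial_\xi^j f \, \partial_x^j g / j!$. In general no term
of this series dominates. For operators of infinite order whose
symbols have no zeros there is a calculus due to Aoki \cite{Aok}, but
our symbols may have many zeros. The second obstacle is that the
operators in question need not be injective (see the Remark after
\ref{par}).

Our method is to work with $\log |f|$, and to look for points at which
$f$ may be replaced by an invertible function, namely an exponential,
with only a second order error in the modulus. Such points are
produced by sliding paraboloids, a device which we borrow from the
proof of the Aleksandrov-Bakelman-Pucci estimate (see \cite{CC,Sav}).
They fill up most of a ball in $\mathbb{C}^2$. This allows us to
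match a good point for $f$ with a good point for $g$, and at a matched
pair the symbol of the product can be bounded below.

\vspace{4 mm}

The remainder of this section fixes notation. For $r > 0$ let
$\Sigma = \Sigma_r$ be the strip $\{ |\im x| < r \}$, and let $\Pi$
be the half plane $\{ \re \xi > 0 \}$. We write $B(z,t)$ for a closed
ball in $\mathbb{C}^2 = \mathbb{R}^4$, and $|E|$ for the Lebesgue
measure of a subset of $\mathbb{C}^2$. By the {\em identity principle}
we mean the following fact: if a holomorphic function from a connected
open subset of $\mathbb{C}$ to a Banach space maps some segment into a
closed subspace, then its whole range lies in that subspace.

Let $\mathcal{K}_r$ be the space of bounded holomorphic functions
$k : \Sigma_r \rightarrow L^1(0,\infty)$, with the supremum norm. We
call these {\em analytic kernels}, and we write $k(x,y)$ for
$k(x)(y)$. The product of two analytic kernels is
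$$(k \circ l)(x,y) \; = \; \int_0^y k(x,s) \, l(x-s,y-s) \, ds .$$
Thus $(k \circ l)(x)$ is the Bochner integral of
$k(x,s) D_s [l(x-s)]$ over $s > 0$, from which one sees that
$k \circ l \in \mathcal{K}_r$ and
$\Vert k \circ l \Vert \leq \Vert k \Vert \Vert l \Vert$.
The {\em delay} $d(k) \in [0,\infty]$ is the supremum of the
$c \geq 0$ such that $k(x) = 0$ a.e. on $(0,c)$ for every $x$. It is
infinite only if $k = 0$.

The {\em symbol} of $k$ is the holomorphic function
$$\hat{k}(x,\xi) \; = \; \int_0^\infty k(x,y) e^{-\xi y} \, dy,
\qquad (x,\xi) \in \Sigma \times \Pi .$$
Clearly
\begin{equation} \label{up}
|\hat{k}(x,\xi)| \leq \Vert k \Vert \, e^{-c \re \xi}
\qquad \mbox{whenever} \quad 0 \leq c \leq d(k).
\end{equation}
Conversely, by the Paley-Wiener theorem, a function in $L^1(0,\infty)$
whose Laplace transform is $O(e^{-c \re \xi})$ on $\Pi$ vanishes a.e.
on $(0,c)$. Finally, Fubini's theorem gives
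\begin{equation} \label{comp}
\widehat{k \circ l}(x,\xi) \; = \;
\int_0^\infty k(x,y) \, e^{-\xi y} \, \hat{l}(x-y,\xi) \, dy .
\end{equation}

\vspace{5 mm}

\begin{center}
{\Large Part I. Titchmarsh's theorem for analytic kernels.}
\end{center}

\section{The logarithm of the modulus of a symbol}

We first check that if the delay is zero, then the symbol cannot be
exponentially small on the dilates of an open set. It is important
that the statement concerns all large $R$, and not just a sequence of
them, because we shall apply it to two kernels at once.

\begin{lemma} \label{low}
Let $k \in \mathcal{K}_r$ with $\Vert k \Vert \leq 1$ and $d(k) = 0$.
If $O$ is a nonempty open subset of $\Sigma \times \Pi$, then
$$\lim_{R \rightarrow \infty} \; \sup_{(x,\eta) \in O} \;
\frac{1}{R} \log |\hat{k}(x,R\eta)| \; = \; 0 .$$
\end{lemma}

\begin{proof}
We have $|\hat{k}| \leq 1$. So if the assertion fails, there are
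$\delta > 0$ and arbitrarily large $R$ such that
$|\hat{k}(x,R\eta)| \leq e^{-\delta R}$ on $O$. Choose a disc $U$, a
point $\eta_0 \in \Pi$, and $0 < \theta < 1$, such that $O$ contains
$U \times \{ \eta : |\beta(\eta)| \leq \theta \}$, where
$\beta(\eta) = (\eta - \eta_0)/(\eta + \overline{\eta_0})$ is the
conformal map of $\Pi$ onto the unit disc. For these $R$, and
$x \in U$, the three circles theorem gives
$$\log |\hat{k}(x,R\eta)| \; \leq \;
- \delta R \, \frac{\log |\beta(\eta)|}{\log \theta}
\qquad \mbox{if} \quad |\beta(\eta)| \geq \theta .$$
Fix $\xi \in \Pi$ and put $\eta = \xi/R$. Since
$$R \log |\beta(\xi/R)| \; \rightarrow \;
- 2 |\eta_0|^{-2} \re \eta_0 \, \re \xi ,$$
we obtain $|\hat{k}(x,\xi)| \leq e^{-c \re \xi}$, with a constant
$c > 0$ which does not depend on $\xi$ or on $x \in U$. Thus $k(x)$
vanishes on $(0,c)$ for $x \in U$, and hence for all $x$ by the
identity principle. This contradicts $d(k) = 0$.
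\end{proof}

The next lemma supplies the good points. The gradient $\nabla$ and the
dot product are those of $\mathbb{R}^4$.

\begin{lemma} \label{abp}
There is an absolute constant $C_0$ with the following property.
Let $B = B(z_0,\rho) \subset \mathbb{C}^2$, let $\varphi$ be
holomorphic with $|\varphi| \leq 1$ on a neighbourhood of
$B(z_0,4\rho)$, and let $u = R^{-1} \log |\varphi|$ for some $R > 0$.
Suppose that $a > 0$, that $0 < \epsilon \leq \rho/8$, and that for
every $c \in B$ the ball $B(c,\epsilon)$ contains a point at which
$u \geq - a \epsilon^2$. Then there is a compact set
$E \subset B(z_0,\rho + 2\epsilon)$ such that
\begin{itemize}
\item [(i)] $u \geq -2 a \epsilon^2$ and $|\nabla u| \leq 4 a \epsilon$
on $E$,
\item [(ii)] for $z \in E$ and $w \in B(z_0,4\rho)$ we have
$$u(w) \; \leq \; u(z) + \nabla u(z) \cdot (w - z) + a |w-z|^2 ,$$
\item [(iii)] $|E| \geq |B|$,
\item [(iv)] $|\nabla u(z) - \nabla u(z')| \leq C_0 \, a \, |z - z'|$
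for all $z, z' \in E$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $E$ be the set of points $z$ at which, for some $c \in B$, the
function $u - a|\cdot - c|^2$ attains its maximum over $B(z_0,4\rho)$.
Since $e^u$ is continuous, these maxima exist and $E$ is compact. By
hypothesis each maximum is at least $-2a\epsilon^2$. As $u \leq 0$, it
follows that $u(z) \geq -2a\epsilon^2$ and $|z - c| \leq 2\epsilon$.
In particular $z$ is an interior point of $B(z_0,4\rho)$ and
$\varphi(z) \neq 0$, so that $u$ is harmonic near $z$ and
$\nabla u(z) = 2a(z-c)$. This gives (i). Expanding the inequality
$u(w) - a|w-c|^2 \leq u(z) - a|z-c|^2$ gives (ii).

The map $\Theta(z) = z - \nabla u(z)/2a$ is smooth near $E$, and it
maps $E$ onto $B$. At a point of $E$ its derivative is a symmetric
$4 \times 4$ matrix. This matrix is positive semidefinite by (ii), and
has trace $4$ because $u$ is harmonic. So its determinant lies in
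$[0,1]$, and (iii) follows from the area formula.

For (iv) let $z \neq z'$ be in $E$, and put $t = |z - z'|$. The balls
$B(z,t)$ and $B(z',t)$ lie in $B(z_0,4\rho)$. Let $L$ and $L'$ be the
affine functions tangent to $u$ at $z$ and $z'$. By (ii), the
superharmonic function $\psi = L + a t^2 - u$ is nonnegative on
$B(z,t)$. Its value at $z$ is $at^2$, so its mean over that ball is at
most $at^2$. Hence its mean over the smaller ball
$B' = B(\frac{z+z'}{2}, \frac{t}{2})$ is at most $16 a t^2$. The same
holds for $\psi' = L' + at^2 - u$. Thus the mean of
$|L - L'| = |\psi - \psi'|$ over $B'$ is at most $32 a t^2$. On the
other hand, by the symmetry of $B'$ about its centre, the mean of
$|L - L'|$ is at least the mean of the modulus of its linear part
(taken at that centre). This is an absolute constant times
$t \, |\nabla u(z) - \nabla u(z')|$.
\end{proof}

For the rest of Part I we fix $r$, and numbers $\rho$ and $a$ with
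\begin{equation} \label{const}
0 < 4\rho < \min \{ r, \tfrac{1}{2} \}, \qquad
0 < a \leq \tfrac{1}{100}, \qquad 1 - C_0 a \geq (\tfrac{3}{4})^{1/4} .
\end{equation}

\begin{corollary} \label{match}
Let $k, l \in \mathcal{K}_r$ have norm at most $1$ and delay $0$, and
put $f = \hat{k}$ and $g = \hat{l}$. Let $0 < \epsilon \leq \rho/40$.
Then for every sufficiently large $R$ there are points $(x_1,\eta_1)$
and $(x_2,\eta_2)$ in the ball $B((0,1),2\rho)$, and
$p, q \in \mathbb{C}$, such that with $f_0 = f(x_1,R\eta_1)$ and
$g_0 = g(x_2,R\eta_2)$ we have
\begin{itemize}
\item [(i)] $x_2 = x_1 + p$, $\; \eta_1 = \eta_2 + q$, and
$|p|, |q| \leq 4 a \epsilon$,
\item [(ii)] $|f_0|, |g_0| \geq e^{-2 a \epsilon^2 R}$,
\item [(iii)] $|f(x_1,R\eta_1 + s)| \leq |f_0 e^{ps}| \, e^{a|s|^2/R}$
for $|s| \leq \rho R$,
\item [(iv)] $|g(x_2 + w,R\eta_2)| \leq |g_0 e^{Rqw}| \, e^{aR|w|^2}$
for $|w| \leq \rho$.
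\end{itemize}
\end{corollary}

\begin{proof}
Put $z_0 = (0,1)$ and $B = B(z_0,\rho)$, and cover $B$ by finitely
many open balls of radius $\epsilon/2$ centred in $B$. Applying
\ref{low} to each of these, we see that for all large $R$ both of the
functions $\varphi_1(x,\eta) = f(x,R\eta)$ and
$\varphi_2(x,\eta) = g(x,R\eta)$ satisfy the hypotheses of \ref{abp}.
Let $E_1$ and $E_2$ be the resulting sets, and define
$$p(z) = \frac{\partial_\eta \varphi_1(z)}{R \, \varphi_1(z)}
\quad (z \in E_1), \qquad
q(z) = \frac{\partial_x \varphi_2(z)}{R \, \varphi_2(z)}
\quad (z \in E_2).$$
These are the complex conjugates of components of the gradients of
$R^{-1} \log |\varphi_1|$ and $R^{-1} \log |\varphi_2|$. So they are
bounded by $4a\epsilon$, and have Lipschitz constant at most $C_0 a$.
For $z = (x,\eta)$ set
$$\Psi_1(z) = (x + p(z), \eta) \quad (z \in E_1), \qquad
\Psi_2(z) = (x, \eta + q(z)) \quad (z \in E_2).$$
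Then $|\Psi_j(z) - \Psi_j(z')| \geq (1 - C_0 a) |z - z'|$, so that
$$|\Psi_j(E_j)| \; \geq \; (1 - C_0 a)^4 |E_j| \; \geq \;
\tfrac{3}{4} |B| .$$
Both images lie in $B(z_0,\rho + 3\epsilon)$, whose measure is less
than $\frac{3}{2}|B|$. Hence there are $z_j = (x_j,\eta_j) \in E_j$
with $\Psi_1(z_1) = \Psi_2(z_2)$. With $p = p(z_1)$ and $q = q(z_2)$
this is (i). Part (ii) is \ref{abp} (i). For (iii) and (iv), apply
\ref{abp} (ii) at the points $(x_1,\eta_1 + s/R)$ and
$(x_2 + w,\eta_2)$ respectively, and multiply by $R$.
\end{proof}

\section{The symbol of a product}

The relations in \ref{match} (i) are exactly what is needed for the two
exponentials $e^{ps}$ and $e^{Rqw}$ to be absorbed in (\ref{comp}).
What is left is a small perturbation of $1$.

\begin{proposition} \label{main}
Under the hypotheses of \ref{match}, and with its notation, for all
sufficiently large $R$ we have
$$|\widehat{k \circ l}(x_1,R\eta_2)| \; \geq \;
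\tfrac{1}{2} \, e^{-\epsilon^2 R} .$$
\end{proposition}

\begin{proof}
Define
$$F(s) = f_0^{-1} e^{-ps} f(x_1,R\eta_1 + s), \qquad
G(w) = g_0^{-1} e^{-Rqw} g(x_2 + w,R\eta_2).$$
Then $F(0) = G(0) = 1$, and
\begin{equation} \label{FG}
|F(s)| \leq e^{a|s|^2/R} \quad (|s| \leq \rho R), \qquad
|G(w)| \leq e^{aR|w|^2} \quad (|w| \leq \rho).
\end{equation}
Let $\nu$ be the measure
$f_0^{-1} k(x_1,y) e^{-R \eta_1 y} \, dy$ on $(0,\infty)$, and write
$w(y) = -p - y$. Since $x_1 - y = x_2 + w(y)$ and
$\eta_1 = \eta_2 + q$, equation (\ref{comp}) becomes
\begin{equation} \label{prod}
\widehat{k \circ l}(x_1,R\eta_2) \; = \;
f_0 \, g_0 \, e^{-Rpq} \int G(w(y)) \, d\nu(y) .
\end{equation}
The factor in front of the integral has modulus at least
$e^{-(4a + 16a^2)\epsilon^2 R} \geq e^{-\epsilon^2 R}$. So it suffices
to show that the integral is within $\frac{1}{2}$ of $1$.

Note that $\re \eta_1 \geq \frac{1}{2}$, and that
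$\int e^{s w(y)} d\nu(y) = F(s)$ for $|s| < R/2$. Therefore
$$\int w(y)^j \, d\nu(y) \; = \; F^{(j)}(0), \qquad j \geq 0 .$$
Put $\kappa = a\rho^2$, let $N$ be the integer part of $2 \kappa R$,
and let $P$ be the Taylor polynomial of $G$ at $0$ of degree $N$. Then
$$\int P(w(y)) \, d\nu(y) \; = \; 1 + \sum_{j=1}^N
\frac{G^{(j)}(0) F^{(j)}(0)}{j!} .$$
For $1 \leq j \leq N$ the radius $t = (j/2aR)^{1/2}$ is at most $\rho$.
By (\ref{FG}), and Cauchy's estimates on the circles $|w| = t$ and
$|s| = Rt$, we have
$$|G^{(j)}(0)| \leq j! \, e^{j/2} t^{-j}, \qquad
|F^{(j)}(0)| \leq j! \, e^{j/2} (Rt)^{-j} .$$
Since $Rt^2 = j/2a$, the $j$th term of the sum has modulus at most
$j! \, (2ea/j)^j \leq (2ea)^j$. As $a \leq \frac{1}{100}$, we obtain
\begin{equation} \label{poly}
\Big| \int P(w(y)) \, d\nu(y) \; - \; 1 \Big| \; \leq \; \tfrac{1}{4} .
\end{equation}

It remains to show that $\int |G - P|(w(y)) \, d|\nu|(y) \rightarrow 0$
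as $R \rightarrow \infty$. We will use that $|p| \leq \rho/20$ and
$|q| \leq \frac{1}{8}$, and that by (\ref{FG}) the $j$th Taylor
coefficient of $G$ has modulus at most $e^{\kappa R} \rho^{-j}$.

If $y \leq \rho/5$ then $|w(y)| \leq \rho/4$, so that
$$|G - P|(w(y)) \; \leq \; e^{\kappa R} \sum_{j > N} 4^{-j}
\; \leq \; 2 e^{\kappa R} \, 4^{-2\kappa R}
\; \leq \; 2 e^{-\kappa R} .$$
The total variation of $\nu$ is at most
$|f_0|^{-1} \leq e^{2a\epsilon^2 R} \leq e^{\kappa R/2}$. So this range
of $y$ contributes at most $2 e^{-\kappa R/2}$.

If $y > \rho/5$ then $|w(y)| \leq 2y$. Since $|g| \leq 1$ we have
$|G(w(y))| \leq |g_0|^{-1} e^{Ry/4}$. Also
$$|P(w(y))| \; \leq \; (N+1) \, e^{\kappa R + 2Ny/\rho}
\; \leq \; (N+1) \, e^{9a\rho R y} \; \leq \; (N+1) \, e^{Ry/4} .$$
Now $d|\nu|(y) \leq |f_0|^{-1} e^{-Ry/2} |k(x_1,y)| \, dy$. So this
range contributes at most
$$|f_0|^{-1} \big( |g_0|^{-1} + N + 1 \big) e^{-\rho R/20}
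\; \leq \; (N+2) \, e^{(4a\epsilon^2 - \rho/20) R} ,$$
which also tends to $0$. Together with (\ref{prod}) and (\ref{poly})
this completes the proof.
\end{proof}

\begin{theorem} \label{ker}
For all $k, l \in \mathcal{K}_r$ we have
$$d(k \circ l) \; = \; d(k) + d(l).$$
\end{theorem}

\begin{proof}
We may suppose that $k$ and $l$ are nonzero. Put $b = d(k)$ and
$b' = d(l)$, and define
$$k_0(x,y) = k(x,y+b), \qquad l_0(x,y) = l(x-b,y+b').$$
These are analytic kernels of delay $0$. Moreover $(k \circ l)(x)$
vanishes on $(0,b+b')$, and
$(k \circ l)(x,y+b+b') = (k_0 \circ l_0)(x,y)$. So we may suppose that
$d(k) = d(l) = 0$, and also that $k$ and $l$ have norm at most $1$.

Let $c$ be a real number with $0 \leq c \leq d(k \circ l)$, and let
$0 < \epsilon \leq \rho/40$. Since $\re \eta_2 \geq \frac{1}{2}$, it
follows from \ref{main} and (\ref{up}) that
$\frac{1}{2} e^{-\epsilon^2 R} \leq e^{-cR/2}$ for all large $R$. Thus
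$c \leq 2 \epsilon^2$, and since $\epsilon$ is arbitrary, $c = 0$.
\end{proof}

{\bf Remarks.} 1) For kernels which do not depend on $x$ this is
\ref{tit}, which was not used in the proof.

2) Analyticity cannot be replaced by smoothness. Let $\chi$ be the
characteristic function of $(0,1)$, and let $\phi$ and $\psi$ be nonzero
test functions supported in $(0,1)$ and $(2,3)$ respectively. Then
the kernels $\phi(x)\chi(y)$ and $\psi(x)\chi(y)$ have product $0$.

\vspace{5 mm}

\begin{center}
{\Large Part II. Operator algebras without zero divisors.}
\end{center}

\section{Analytic Volterra operators}

Write $N_b = L^2(b,\infty)$. The {\em delay} of $S \in B(L^2)$ is
$$d(S) \; = \; \sup \{ c \in \mathbb{R} : S N_b \subset N_{b+c}
\mbox{ for all } b \in \mathbb{R} \} \; \in \; [-\infty,\infty] .$$
We have $d(S) = \infty$ only if $S = 0$. For real $c$ the space
$\mathcal{V}_c = \{ S : d(S) \geq c \}$ is weak* closed, and
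$\mathcal{V}_0$ is the Volterra nest algebra. Each $\mathcal{V}_c$ is
invariant under the automorphisms
$$\alpha_t(S) = D_{-t} S D_t , \qquad t \in \mathbb{R}.$$

\begin{definition}
An operator $S \in B(L^2)$ is {\em analytic} if $t \mapsto \alpha_t(S)$
extends to a bounded holomorphic function $z \mapsto \alpha_z(S)$ on
$\Sigma_r$, for some $r > 0$. We write $\mathcal{V}^\omega$ for the
algebra of analytic operators in $\mathcal{V}_0$.
\end{definition}

If $S \in \mathcal{V}^\omega$, then $\alpha_z(S) \in \mathcal{V}_0$ by
the identity principle. The derivative $S'$ of $\alpha_z(S)$ at $0$ is
also in $\mathcal{V}^\omega$, by Cauchy's estimates on a narrower strip.

An operator in $\mathcal{V}^\omega$ need not have an integrable kernel,
but it acquires one after smoothing. Let $\partial = d/dx$ be the
generator of the group $(D_{-t})$, and let
$$J \; = \; (1 + \partial)^{-1} \; = \; \int_0^\infty e^{-y} D_y \, dy
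\; \in \; \mathcal{V}^\omega .$$

\begin{lemma} \label{smooth}
Let $\mathcal{J}$ be the right ideal
$\{ JS : S \in \mathcal{V}^\omega \}$ of $\mathcal{V}^\omega$.
\begin{itemize}
\item [(i)] If $T \in \mathcal{V}^\omega$ then $TJ \in \mathcal{J}$, and
$d(JT) = d(TJ) = d(T)$.
\item [(ii)] For each $A \in \mathcal{J}$ there is an analytic kernel
$k_A$ (on some strip) such that $Au$ is continuous and
$$(Au)(x) \; = \; \int_0^\infty e^y k_A(x,y) \, u(x-y) \, dy ,
\qquad x \in \mathbb{R}, \; u \in L^2 .$$
\item [(iii)] For $A, B \in \mathcal{J}$ we have $d(k_A) = d(A)$ and
$k_{AB} = k_A \circ k_B$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $u$ is in the domain of $\partial$, then differentiating
$D_{-t} T u = \alpha_t(T) D_{-t} u$ at $0$ shows that $Tu$ is in this
domain, with $\partial T u = T \partial u + T' u$. Hence
$(1 + \partial) T J = T + T' J$, that is $TJ = J(T + T'J)$. Next,
$Ju \in N_b$ if and only if $u \in N_b$, which gives $d(JT) = d(T)$.
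Since $J N_b$ is a dense subspace of $N_b$, we also have
$d(TJ) = d(T)$.

(ii) Let $A = JS$, and let $\chi(x)$ be $e^x$ for $x < 0$ and $0$ for
$x \geq 0$. Then $(Ju)(x) = \langle D_{-x} u, \chi \rangle$, and so
$$(Au)(x) \; = \; \langle \alpha_x(S) D_{-x} u, \chi \rangle
\; = \; \langle D_{-x} u, \alpha_x(S)^* \chi \rangle .$$
Since $\alpha_z(S) \in \mathcal{V}_0$, the function
$\alpha_z(S)^* \chi$ is supported in $(-\infty,0]$. Thus
$$K(z,y) \; = \; \overline{(\alpha_z(S)^* \chi)(-y)}$$
defines a bounded holomorphic function from a strip to $L^2(0,\infty)$.
We may take $k_A(z,y) = e^{-y} K(z,y)$.

(iii) Let $c \geq 0$. If $d(k_A) \geq c$ then $d(A) \geq c$, by the
formula in (ii). Conversely if $d(A) \geq c$, then $(Au)(x) = 0$ for
all real $x$ and all $u \in N_{x-c}$. So $k_A(x)$ vanishes on $(0,c)$
for real $x$, and hence for all $x$ by the identity principle.

Finally, let $u$ be continuous with compact support. Applying (ii)
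twice expresses $(ABu)(x)$ as an absolutely convergent integral over a
bounded region, and Fubini's theorem turns this into
$\int_0^\infty e^y (k_A \circ k_B)(x,y) u(x-y) \, dy$. Thus $k_{AB}$
and $k_A \circ k_B$ agree on $\mathbb{R}$, and therefore on a strip.
\end{proof}

\begin{theorem} \label{op}
Let $S$ and $T$ be analytic operators whose delays are not $-\infty$.
Then
$$d(ST) \; = \; d(S) + d(T).$$
In particular, $\mathcal{V}^\omega$ has no zero divisors.
\end{theorem}

\begin{proof}
Replacing $S$ and $T$ by $D_c S$ and $T D_c$ adds $2c$ to both sides.
So we may suppose that $S, T \in \mathcal{V}^\omega$. Put $A = JS$ and
$B = TJ$. Both are in $\mathcal{J}$, and by \ref{smooth} and \ref{ker},
$$d(ST) = d(AB) = d(k_A \circ k_B) = d(k_A) + d(k_B) = d(S) + d(T).$$
If $S$ and $T$ are nonzero then the right side is finite, so that
$ST \neq 0$.
\end{proof}

\section{The parabolic and hyperbolic algebras}

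The operators in $\mathcal{A}_p$ are in general not analytic, but they
are boundary values of analytic operators. Below we use the fact that
for $h \in L^1(\mathbb{R})$ the map
$S \mapsto \int \alpha_t(S) h(t) \, dt$ is weak* continuous, has norm
at most $\Vert h \Vert_1$, and preserves each $\mathcal{V}_c$.

\begin{theorem} \label{par}
For all $S, T \in \mathcal{A}_p$ we have $d(ST) = d(S) + d(T)$.
Consequently the parabolic algebra has no zero divisors.
\end{theorem}

\begin{proof}
For $z$ in the upper half plane let $P_z$ be the Poisson kernel, and put
$$\gamma_z(S) \; = \; \int_{\mathbb{R}} \alpha_t(S) P_z(t) \, dt .$$
Since $\alpha_t(M_\lambda D_\mu) = e^{i\lambda t} M_\lambda D_\mu$, we
have $\gamma_z(M_\lambda D_\mu) = e^{i \lambda z} M_\lambda D_\mu$ for
$\lambda \geq 0$. The span of the $M_\lambda D_\mu$ with
$\lambda, \mu \geq 0$ is a weak* dense subalgebra of $\mathcal{A}_p$.
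On this subalgebra $\gamma_z$ is multiplicative, and is holomorphic in
$z$. Both properties pass to $\mathcal{A}_p$. For the first, this is
because $\gamma_z$ is weak* continuous and the product is separately
weak* continuous. For the second, it is because $z \mapsto P_z$ is
smooth as a map into $L^1$, so that
$S \mapsto \partial \gamma_z(S) / \partial \bar{z}$ is weak*
continuous.

We also have $\alpha_t \circ \gamma_z = \gamma_{z+t}$ for real $t$.
Since $\mathcal{A}_p \subset \mathcal{V}_0$, it follows that $\gamma_i$
is a homomorphism from $\mathcal{A}_p$ into $\mathcal{V}^\omega$.

By \ref{op}, we need only show that $\gamma_i$ preserves delays. If
$S \in \mathcal{V}_c$ then $\gamma_i(S) \in \mathcal{V}_c$. Conversely,
suppose that $S \in \mathcal{A}_p$ and $\gamma_i(S) \in \mathcal{V}_c$.
Then $\gamma_{i+t}(S) \in \mathcal{V}_c$ for all real $t$, and so
$\gamma_z(S) \in \mathcal{V}_c$ for all $z$ by the identity principle.
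As $s \downarrow 0$ we have $\gamma_{is}(S) \rightarrow S$ weak*, and
therefore $S \in \mathcal{V}_c$.
\end{proof}

{\bf Remark:} A nonzero operator in $\mathcal{A}_p$ may have a kernel.
Let $M$ be multiplication by
$u_0(x) = (x+i)^{-1} = -i \int_0^\infty e^{-\lambda} e^{i\lambda x} \, d\lambda$.
Then $S = I - J + JM$ lies in $\mathcal{A}_p$, and
$Su = J(u' + u_0 u)$ for $u$ in the domain of $\partial$. Thus
$S \neq 0$, but $S u_0 = 0$.

\vspace{3 mm}

Let $(V_\mu u)(x) = e^{\mu/2} u(e^\mu x)$. The {\em hyperbolic algebra}
$\mathcal{A}_h$ of \cite{KP2} is the weak* closed algebra generated by
the $M_\lambda$ and $V_\mu$ with $\lambda, \mu \geq 0$. Here the
coefficients are analytic only in a strip, so that we use more of the
strength of \ref{op}.

\begin{theorem} \label{hyp}
The hyperbolic algebra has no zero divisors.
\end{theorem}

\begin{proof}
Identify $L^2$ with $L^2 \oplus L^2$ by the unitary which takes $u$ to
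the pair of functions $e^{-x/2} u(\pm e^{-x})$. Put
$\phi_\lambda(x) = \exp(i \lambda e^{-x})$, and let us denote a
multiplication operator by its symbol. Then $M_\lambda V_\mu$ becomes
$$\phi_\lambda D_\mu \; \oplus \; \phi_{-\lambda} D_\mu .$$
The span of these operators, for $\lambda, \mu \geq 0$, is a weak*
dense subalgebra of $\mathcal{A}_h$. So every $S \in \mathcal{A}_h$ has
the form $S_+ \oplus S_-$ with $S_\pm \in \mathcal{V}_0$.

For $\lambda \geq 0$ the entire function $\phi_\lambda$ is bounded on
the closure of the strip $\Omega = \{ -\pi < \im z < 0 \}$, and
$\phi_\lambda(x - i\pi) = \phi_{-\lambda}(x)$. For $z \in \Omega$ let
$P^+_z(t)$ and $P^-_z(t)$ be the densities of the harmonic measure of
$z$ at the boundary points $t$ and $t - i\pi$, and put
$$\gamma_z(S) \; = \; \int_{\mathbb{R}} \alpha_t(S_+) P^+_z(t) \, dt
\; + \; \int_{\mathbb{R}} \alpha_t(S_-) P^-_z(t) \, dt .$$
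This map takes $M_\lambda V_\mu$ to $\phi_\lambda(\cdot + z) D_\mu$. It
follows as in the proof of \ref{par} that $\gamma_z$ is a contractive
homomorphism from $\mathcal{A}_h$ into $\mathcal{V}_0$, that it is
holomorphic in $z$, and that $\alpha_t \circ \gamma_z = \gamma_{z+t}$.
Thus $\gamma_{-i\pi/2}$ maps $\mathcal{A}_h$ into $\mathcal{V}^\omega$.

If $\gamma_{-i\pi/2}(S) = 0$, then $\gamma_z(S) = 0$ on a line, and so
on all of $\Omega$. Letting $z$ tend to $0$ and to $-i\pi$ along the
imaginary axis gives $S_+ = S_- = 0$. So $\mathcal{A}_h$ is isomorphic
to a subalgebra of $\mathcal{V}^\omega$, and \ref{op} applies.
\end{proof}

Our last application is the analogue of Lions' theorem for twisted
convolution. For $\zeta = (\lambda,\mu)$ and
$\zeta' = (\lambda',\mu')$ in $\mathbb{R}^2$ write
$[\zeta,\zeta'] = \lambda \mu' - \lambda' \mu$. If $\sigma$ and $\tau$
are complex measures on $\mathbb{R}^2$, their {\em twisted convolution}
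$\sigma \natural \tau$ is the image of the measure
$e^{i[\zeta,\zeta']/2} \, d\sigma(\zeta) \, d\tau(\zeta')$ under the
addition map. We write $\co$ for the convex hull.

\begin{corollary} \label{tw}
If $\sigma$ and $\tau$ are nonzero complex measures on $\mathbb{R}^2$
with compact support, then
$$\co \, \supp (\sigma \natural \tau) \; = \;
\co \, \supp \sigma \; + \; \co \, \supp \tau .$$
\end{corollary}

\begin{proof}
Put $W(\sigma) = \int e^{-i\lambda\mu/2} M_\lambda D_\mu \, d\sigma(\lambda,\mu)$.
The Weyl relations give $W(\sigma \natural \tau) = W(\sigma) W(\tau)$.
Also $W(\sigma)$ is analytic, with
$\alpha_z(W(\sigma)) = W(e^{i\lambda z} \sigma)$.

We claim that $d(W(\sigma))$ is the minimum of $\mu$ on$\supp \sigma$. It is clearly at least this minimum. Suppose that
$d(W(\sigma)) \geq c$. Then
$$\iint \Phi(x,x-\mu) \, e^{i\lambda(x - \mu/2)} \, dx \,
d\sigma(\lambda,\mu) \; = \; 0$$
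whenever $\Phi(x,x') = v(x) u(x')$ is a product of test functions
which is supported in $\{ x - x' < c \}$. By a partition of unity and
uniform approximation, the same holds for every test function $\Phi$
supported in that set. Taking
$\Phi(x,x') = \psi(\frac{x+x'}{2}) \phi(x-x')$, we find that $\sigma$
annihilates $\phi(\mu) \int \psi(x) e^{i\lambda x} dx$, for all test
functions $\psi$ on $\mathbb{R}$ and $\phi$ on $(-\infty,c)$. Hence
$\sigma$ vanishes on $\{ \mu < c \}$, which proves the claim.

By \ref{op}, the minimum of $\mu$ on $\supp (\sigma \natural \tau)$ is
the sum of its minima on $\supp \sigma$ and $\supp \tau$. Rotations of
the plane preserve $[\cdot,\cdot]$, so the same is true for every
linear functional in place of $\mu$. Thus the two compact convex sets
in the statement have the same support function.
\end{proof}

Two questions are left open by our method. The first is whether
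\ref{ker} holds for kernels which are only quasi-analytic in $x$. The
second is whether the algebra generated by all three semigroups
$M_\lambda$, $D_\mu$ and $V_\mu$, which is studied in \cite{KaP1}, has
zero divisors. It is not preserved by $\alpha_t$ for all real $t$, so
that \ref{op} does not apply to it in the way that it does above.

\end{document}
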